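# On Laziness, Memoization, and Nondeterministic Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For call-by-value programs with sharing and memoization, the number of cache misses is known to be an invariant cost model. We ask what happens when the strategy is no longer fixed. Any subexpression may be left unevaluated, and a computation is charged the cache misses of the best strategy. We prove a dichotomy. If no lazy datatype branches recursively, one deterministic evaluator is within a polynomial of every strategy, and polynomial cost captures P. If some lazy datatype does, then deterministic, terminating, first-order programs accept exactly NP at polynomial cost. In that case the cost model is invariant if and only if P = NP.

## 1 Introduction

The running time of a functional program is usually estimated by counting rule applications. Such a count is *invariant* when a Turing machine can produce the result within a polynomial overhead. Invariance depends on which work the count leaves out, and implementations have three standard ways of avoiding work. *Sharing* stores equal values once. *Memoization* evaluates equal calls once. *Laziness* leaves expressions unevaluated.

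Avanzini and Dal Lago [7] showed that the first two can be combined. If values are stored as directed acyclic graphs (DAGs), the number of calls that miss the cache is invariant. From this they derived the soundness of general ramified recurrence for polynomial time.

Their theorem concerns call-by-value, and this restriction matters. Whether two calls look equal depends on how far their arguments have been evaluated. Evaluating less can hide an irrelevant difference, while evaluating more can reveal an agreement. There is thus no evident best strategy, and the strategy-independent cost of a computation is a minimum over all of them. Is that minimum invariant?

We answer this question for first-order programs defined by case analysis. Our contributions are the following.

1. We extend the memoizing semantics of [7] so that any subexpression may be skipped. Each datatype declares which of its fields may be left unevaluated. The *optimal memoized cost* of a call is the least number of cache misses with which its result can be obtained (Section 4).
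2. We give a deterministic evaluator that competes with every strategy. Its running time is polynomial in the input size, the strategy's cost, and the unshared size of the lazy parts of the strategy's values (Theorem 4.5). Optimal cost is therefore invariant for arbitrary strict data together with lazy lists, lists of lazy lists, and so on (Theorem 4.7). This strengthens the invariance theorem of [7], for these programs, to a cost that can be exponentially smaller.
3. We prove that this is as far as invariance goes, unless P = NP. With any recursively branching lazy datatype, a fixed deterministic program recognizes satisfiable formulas at polynomial optimal cost. The languages accepted at polynomial cost are then exactly those of NP (Theorem 5.5).

The obstruction needs all three devices. Without lazy data, or if lazy data is charged its unshared size, our evaluator has polynomial overhead. Without a cache, call-by-need is already optimal [13].

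### 1.1 Related Work

Invariance without memoization is known for term rewriting [8, 11] and for leftmost-outermost β-reduction [3]. It fails for Lévy's optimal parallel reduction [5]. Memoization is used in implicit complexity under call-by-value [10], and [7] is the closest predecessor of this paper.

Hughes [16] reconciles memoization with laziness by comparing pointers. Hoffmann [15] studies it in term graph rewriting. Abadi, Lampson and Lévy [1], and Acar, Blelloch and Harper [2], key the cache on the inspected parts of arguments. Asperti [4] discusses how memoization can improve on optimal reduction and why the choice of keys is delicate. Recent systems table weak head normal forms [18] or shortcuts through computations [17]. To our knowledge, none of these works compares an evaluator with the best strategy.

Several of our tools are borrowed. The skipping rule is that of Hackett and Hutton's clairvoyant call-by-value [13], which has no cache. Our evaluator tabulates the dialogues of Berry and Curien's sequential algorithms [9], an idea used in abstract interpretation by Ferguson and Hughes [12]. What we add is the bound against every strategy. The hard program manipulates decision diagrams in the manner of Bryant [19], and its cheap runs are proofs in Hoare logic [14].

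Our negative result resembles the hardness of automating proof search [6]. Here, however, the difficulty is not only to find a good strategy. Unless P = NP, no method computes even the result in the allotted time.

## 2 The Use and the Danger of Laziness

This section is informal. We first show that a free choice of strategy can save exponentially much. Consider the following program.

$$
\begin{aligned}
\mathsf{all}(0,x)&\to\mathsf{yes} &
\mathsf{all}(\mathsf s(n),x)&\to\mathsf{and}(\mathsf{all}(n,\mathsf a(x)),\mathsf{all}(n,\mathsf b(x)))\\
\mathsf{and}(\mathsf{yes},y)&\to y & \mathsf{and}(\mathsf{no},y)&\to\mathsf{no}
\end{aligned}
$$

Under call-by-value, $\mathsf{all}(\mathsf s^n(0),x)$ makes more than $2^n$ distinct calls, so the cache does not help. Call-by-need makes all these calls too. But if the second argument is never evaluated, and is recorded in the cache as $\bot$, there are only $n+2$ misses. An evaluator can discover this saving by supplying arguments only on request.

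Laziness inside data is more dangerous. A complete binary tree with Boolean leaves tabulates a predicate $u$ on bit vectors. An instruction $a$, such as "if $z_1=0$ then $z_3:=1$", acts on such tables by $u\mapsto u\circ a$. Compose the instructions of an exhaustive search for a satisfying assignment, and apply them to the predicate "a solution has been found".

Call-by-value builds large decision diagrams. Call-by-need follows one branch through all the tables, and so performs the search step by step. A third strategy evaluates each table on a set of states chosen in advance and skips the rest. Suppose that these sets are the assertions of a proof that the search succeeds. Then every evaluated leaf is true, and each partial table is a picture of an assertion.

One satisfying assignment yields such a proof with few different assertions, each a small DAG. The exponentially many rounds of the search then fall on polynomially many cache entries. The program is deterministic, and the assignment enters only through the choice of what to skip.

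## 3 Preliminaries

**Signatures and Partial Values.** A *signature* $\Sigma$ consists of finitely many sorts and constructors $c:\tau_1\times\dots\times\tau_k\to\tau$. Each argument position of a constructor, called a *field*, is marked *lazy* or *strict*. *Values* are well-sorted ground constructor terms. We assume that every sort has a value.

A *partial value* is either $\bot$ or a well-sorted term $c(P_1,\dots,P_k)$, where $P_i$ is a partial value if field $i$ is lazy, and a value if it is strict. Its *positions* are defined by

$$
\mathrm{pos}(\bot)=\emptyset,\qquad
\mathrm{pos}(c(\vec P))=\{\varepsilon\}\cup\{\,i\cdot p\mid i\text{ is a lazy field of }c,\ p\in\mathrm{pos}(P_i)\,\}.
$$

The *width* of $P$ is $|\mathrm{pos}(P)|$. Thus a strict field contributes nothing to the width, however large its content.

For $p\in\mathrm{pos}(P)$, the *cell* $P@p$ is the subterm at $p$ with its lazy fields replaced by $\bot$. We write $P\sqsubseteq R$ if $\mathrm{pos}(P)\subseteq\mathrm{pos}(R)$ and $P@p=R@p$ for all $p\in\mathrm{pos}(P)$. This order extends componentwise to tuples, and on values it is equality.

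A *gap* of $P$ is a path at which $P$ has $\bot$. To *fill* a gap is to put a cell there. The following facts are immediate.

**Lemma 3.1.** *Let $P\sqsubseteq R$.*

1. *If $p\in\mathrm{pos}(R)\setminus\mathrm{pos}(P)$, then the shortest prefix of $p$ outside $\mathrm{pos}(P)$ is a gap of $P$ and belongs to $\mathrm{pos}(R)$.*
2. *Filling a gap $q\in\mathrm{pos}(R)$ of $P$ with $R@q$ increases the width by one and gives a partial value below $R$.*
3. *If $R$ is a value, every gap of $P$ belongs to $\mathrm{pos}(R)$.*

**Definition 3.2.** The *lazy graph* of $\Sigma$ has an edge from $\tau$ to $\sigma$ if some constructor of sort $\tau$ has a lazy field of sort $\sigma$. The signature is *tree-like* if some constructor of a sort $\tau$ has two lazy fields from whose sorts $\tau$ is reachable, possibly by the empty path. Otherwise it is *list-like*.

For example, strict trees, lazy lists of strict trees, and lazy lists of lazy lists form a list-like signature. Binary trees with two lazy children form a tree-like one.

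**Programs.** A *program* is a finite set of well-sorted, left-linear rules $l\to r$ over constructors and operation symbols, where every variable of $r$ occurs in $l$. Each operation $f$ is defined in one of two ways:

- by a single rule $f(\vec x)\to r$;
- *by cases*, with at most one rule $f(c(\vec y),\vec x)\to r_c$ for each constructor $c$.

The schemes of ramified recurrence in [7] have this form. Nested patterns, used only in Section 5, abbreviate successive case distinctions made by auxiliary operations.

A program *over* $\Sigma$ may also use further sorts whose constructors have only strict fields. Adding them does not affect Definition 3.2. We write $\Delta$ for a bound on the sizes of the rules and on all arities. Inputs and outputs are represented as DAGs, and $n$ denotes the size of the input.

## 4 Laziness and Memoization, Formally

An *entry* is a pair $(f(\vec R),R)$, where $\vec R$ and $R$ are partial values. A *cache* is a finite set of entries. Figure 1 defines two judgments, one for an expression under an assignment $\rho$ of partial values to variables, and one for a call. The subscript counts cache misses.

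$$
\frac{}{(C,e)\Downarrow^\rho_0(C,\bot)}\ \text{Skip}
\qquad\qquad
\frac{}{(C,x)\Downarrow^\rho_0(C,\rho(x))}\ \text{Var}
$$

$$
\frac{(C_{i-1},e_i)\Downarrow^\rho_{m_i}(C_i,P_i)\ \ (1\le i\le k)\qquad c(\vec P)\text{ is a partial value}}
{(C_0,c(\vec e))\Downarrow^\rho_{\sum m_i}(C_k,c(\vec P))}\ \text{Con}
$$

$$
\frac{(C_{i-1},e_i)\Downarrow^\rho_{m_i}(C_i,P_i)\ \ (1\le i\le k)\qquad (C_k,f(\vec P))\downarrow_m(C',R)}
{(C_0,f(\vec e))\Downarrow^\rho_{m+\sum m_i}(C',R)}\ \text{Call}
$$

$$
\frac{(f(\vec R),R)\in C\qquad \vec R\sqsubseteq\vec P}{(C,f(\vec P))\downarrow_0(C,R)}\ \text{Read}
\qquad
\frac{l\to r\text{ is a rule}\qquad l\rho=f(\vec P)\qquad (C,r)\Downarrow^\rho_m(C',R)}
{(C,f(\vec P))\downarrow_{m+1}(C'\cup\{(f(\vec P),R)\},R)}\ \text{Update}
$$

*Figure 1: Memoizing semantics with a free choice of strategy.*

**Definition 4.1.** Let $\vec v$ be values. A *run* of $f(\vec v)$ is a derivation of $(\emptyset,f(\vec v))\downarrow_m(C,v)$ in which $v$ is a value. Its *result* is $v$ and its *cost* is $m$. Its *width* is the largest width of a partial value occurring in it as an argument or a result. The *optimal memoized cost* $\mathrm{opt}(f(\vec v))$ is the least cost of a run.

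A run without Skip contains only values. It is a call-by-value evaluation, and the least cost of such a run is the memoized cost of [7]. In general, a cache may hold several entries for one call, evaluated to different extents.

Call a use of Read *exact* if $\vec R=\vec P$. Our upper bounds allow all reads, while the runs constructed in Section 5 use only exact ones. The dichotomy therefore holds under either convention.

We say that $\mathrm{opt}$ is *invariant* for a program if a deterministic algorithm computes the result of every call that has a run, in time polynomial in $n+\mathrm{opt}$. The converse simulation is standard: already under call-by-value, programs simulate Turing machines with polynomial overhead.

**Tables.** It is convenient to describe a run by its cache. An entry $(f(\vec R),R)$ is *justified* by a cache $C$ if there are a rule $l\to r$ and an assignment $\rho$ such that

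$$
l\rho=f(\vec R)\qquad\text{and}\qquad(C,r)\Downarrow^\rho_0(C,R).
$$

A *table* is a finite sequence of entries, each with a justification by its predecessors. It is *exact* if all reads in these justifications are exact.

**Lemma 4.2.**

1. *The partial values in a run of cost $m$ have altogether at most $N=n+\Delta m+1$ distinct subterms.*
2. *A run of $f(\vec v)$ with result $v$ and cost $m$ yields a table of length $m$ ending in $(f(\vec v),v)$. Its entries and justifications contain only partial values of the run.*
3. *If an exact table of length $m$ contains $(f(\vec v),v)$, where $\vec v$ and $v$ are values, then $f(\vec v)$ has a run with result $v$ and cost at most $m$.*

*Proof.* For (1), follow the run from left to right. Only Con produces a term that is neither $\bot$ nor a subterm of something already present, and it produces at most one new term. Each Update evaluates one right-hand side, which accounts for at most $\Delta$ uses of Con.

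For (2), list the entries produced by Update in order of completion. In the premise of each Update, replace the outermost nested Updates by reads of the entries they produce. This gives a justification by earlier entries.

For (3), replay the justification of the given entry. The first time another entry is required, apply Update and replay its justification. On later occasions apply Read. Exactness ensures that Update produces precisely the required entry. Justifications refer only to predecessors, so no entry is required during its own replay. Each entry is thus updated at most once. ∎

**A Demand-Driven Evaluator.** Our evaluator never asks for the whole result of a call. A *question* $(f,\vec P,p)$ asks for the cell at position $p$ of the result. Its *answer* is either a cell or a *request* $\mathsf{need}(i,q)$, which asks the caller to fill gap $q$ of argument $i$.

Each variable $x$ in a left-hand side has an *address* $(i_x,q_x)$. This is $(i,\varepsilon)$ if $x$ is the $i$-th argument, and $(1,j)$ if $x$ is the $j$-th field of the pattern. Figure 2 gives the procedures. $\mathrm{Cell}$ and $\mathrm{Full}$ are local to the current question and use its assignment $\rho$.

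> **$\mathrm{Ask}(f,\vec P,p)$.** If $f$ is defined by cases and $P_1=\bot$, answer $\mathsf{need}(1,\varepsilon)$. Otherwise, find the rule $l\to r$ and the assignment $\rho$ with $l\rho=f(\vec P)$, and answer $\mathrm{Cell}(r,p)$.
>
> **$\mathrm{Cell}(x,p)$.** If $p\in\mathrm{pos}(\rho(x))$, return $\rho(x)@p$. Otherwise, let $p'$ be the shortest prefix of $p$ outside $\mathrm{pos}(\rho(x))$, and *interrupt* the current question with the answer $\mathsf{need}(i_x,q_x\cdot p')$.
>
> **$\mathrm{Cell}(c(\vec e),i\cdot p)$.** Return $\mathrm{Cell}(e_i,p)$.
>
> **$\mathrm{Cell}(c(\vec e),\varepsilon)$.** Return $c(\vec P)$, where $P_i=\mathrm{Full}(e_i)$ for strict fields and $P_i=\bot$ for lazy fields.
>
> **$\mathrm{Cell}(g(\vec e),p)$.** Start with $\vec Q=(\bot,\dots,\bot)$. While $\mathrm{Ask}(g,\vec Q,p)$ answers $\mathsf{need}(i,q)$, fill gap $q$ of $Q_i$ with $\mathrm{Cell}(e_i,q)$. Return the cell that ends the loop.
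>
> **$\mathrm{Full}(e)$.** Start with $\bot$. While there is a gap, fill the leftmost gap $q$ with $\mathrm{Cell}(e,q)$. Return the value obtained.

*Figure 2: The evaluator.*

On input $f(\vec v)$, the evaluator starts with $\bot$ and fills each gap $q$ with $\mathrm{Ask}(f,\vec v,q)$. It remembers the answer to every question and, within a question, the results of $\mathrm{Cell}$. If an instruction is undefined, it stops without a result.

The evaluator builds many partial arguments that the competing strategy never uses. To count them, we attach them to that strategy's entries.

Let $E=(g(\vec R),R)$ be an entry and let $p\in\mathrm{pos}(R)$. The *dialogue of $E$ at $p$* is a sequence of questions beginning with $(g,\bot,\dots,\bot,p)$. Suppose that a question $(g,\vec Q,p)$ in it is answered by $\mathsf{need}(i,q)$, where $q$ is a gap of $Q_i$ belonging to $\mathrm{pos}(R_i)$. The next question is then obtained by filling $q$ with $R_i@q$. In every other case the dialogue ends.

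A dialogue depends only on $E$ and $p$, and not on the caller. By Lemma 3.1, all its argument tuples are below $\vec R$, and its length is at most $1+\sum_i|\mathrm{pos}(R_i)|$.

**Lemma 4.3 (Simulation).** *Let $(f(\vec R),R)$ be an entry of a table, let $\vec P\sqsubseteq\vec R$, and let $p\in\mathrm{pos}(R)$. Then $\mathrm{Ask}(f,\vec P,p)$ terminates. Its answer is either $R@p$ or a request $\mathsf{need}(i,q)$ such that $q$ is a gap of $P_i$ and $q\in\mathrm{pos}(R_i)$. Every question that it asks directly belongs to a dialogue of an earlier entry.*

*Proof.* We use induction on the place of the entry in the table. Call a request *legitimate* if it has the stated property.

Suppose that $f$ is defined by cases and $P_1=\bot$. Some rule matches $f(\vec R)$, so $R_1\ne\bot$ and the request $\mathsf{need}(1,\varepsilon)$ is legitimate.

Otherwise, the rule $l\to r$ used to justify the entry also matches $f(\vec P)$. Write $l\rho=f(\vec P)$ and $l\rho'=f(\vec R)$. Then $\rho(x)\sqsubseteq\rho'(x)$ for every variable $x$ of $l$. We prove the following claim by an inner induction on expressions.

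> Suppose that the justification evaluates an occurrence $e$ in $r$ to $S$. For every $s\in\mathrm{pos}(S)$, the invocation $\mathrm{Cell}(e,s)$ returns $S@s$ or interrupts with a legitimate request. If $S$ is a value, then $\mathrm{Full}(e)$ returns $S$ or interrupts with a legitimate request.

The assertion about $\mathrm{Full}$ follows from that about $\mathrm{Cell}$ by Lemma 3.1(2) and (3). For $\mathrm{Cell}$, observe that $S\neq\bot$, so $e$ was not skipped. There are three cases.

- *$e$ is a variable $x$.* Then $S=\rho'(x)$. If $s\in\mathrm{pos}(\rho(x))$, the two cells agree. Otherwise $\rho(x)\ne\rho'(x)$, so $x$ does not stand for a strict field of the pattern. Lemma 3.1(1) shows that the request is legitimate.
- *$e=c(\vec e)$.* Then $S=c(\vec S)$, where $e_i$ is evaluated to $S_i$. If $s=i\cdot s'$, then $s'\in\mathrm{pos}(S_i)$, and the inner hypothesis applies. If $s=\varepsilon$, then $S_i$ is a value for each strict field $i$, and the inner hypothesis applies to $\mathrm{Full}(e_i)$.
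- *$e=g(\vec e)$.* The justification evaluates each $e_i$ to some $S_i$ and reads an earlier entry $E'=(g(\vec R'),S)$ with $\vec R'\sqsubseteq\vec S$. The loop maintains $\vec Q\sqsubseteq\vec R'$, which holds initially. By the outer hypothesis, $\mathrm{Ask}(g,\vec Q,s)$ answers either $S@s$ or $\mathsf{need}(i,q)$, where $q$ is a gap of $Q_i$ in $\mathrm{pos}(R'_i)\subseteq\mathrm{pos}(S_i)$. In the second case, the inner hypothesis says that $\mathrm{Cell}(e_i,q)$ interrupts legitimately or returns $S_i@q=R'_i@q$. Hence the loop follows the dialogue of $E'$ at $s$. Unless interrupted, it terminates with $S@s$.

Taking $e=r$ and $s=p$ gives the stated answer. Questions are asked only in the third case, where they belong to a dialogue of $E'$. ∎

**Corollary 4.4.** *If $f(\vec v)$ has a run with result $v$, the evaluator returns $v$. In particular, all runs of a call have the same result.*

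*Proof.* Apply Lemma 4.3 to the last entry of the table from Lemma 4.2(2). The arguments $\vec v$ have no gaps, so no request is possible. The evaluator therefore obtains the cells of $v$ one after another. Its behaviour does not depend on the chosen run. ∎

**Invariance.** We can now compare the evaluator with an arbitrary strategy, about which it is told nothing.

**Theorem 4.5.** *If $f(\vec v)$ has a run of cost $m$ and width $W$, the evaluator computes its result in time polynomial in $n$, $m$, $W$ and the size of the program.*

*Proof.* Fix the table of the run. The main loop asks at most $W$ questions. By Lemma 4.3, every other question belongs to a dialogue of an entry. There are at most $mW$ dialogues, each of length at most $\Delta W+1$. The number of distinct questions is thus at most

$$
W+mW(\Delta W+1).
$$

The recursion terminates even without remembering answers. Hence no question recurs while it is being answered, and each is processed once.

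Fix a question and an entry to which Lemma 4.3 applies. The proof of that lemma shows that $\mathrm{Cell}(e,s)$ is invoked only when the justification evaluates $e$ to some $S$ with $s\in\mathrm{pos}(S)$. There are at most $\Delta W$ such pairs $(e,s)$. Each is processed once, with at most $\Delta W+1$ loop iterations, including those of $\mathrm{Full}$.

Every partial value constructed has at most $W$ cells, and the strict fields of these cells are subterms of partial values in the run. By Lemma 4.2(1), it has a DAG with at most $N+W$ nodes. Positions have length at most $W$. Store all these DAGs in one maximally shared heap. Then comparing arguments, looking up an answer, extracting a cell and filling a gap all take polynomial time. ∎

Width is at most unshared size. So, for every signature, the cost of a run plus the unshared size of its largest partial value is an invariant measure. If all fields are strict, then $W=1$ and the evaluator processes only $O(m)$ questions. More generally, the signature alone can bound the width.

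**Lemma 4.6.** *Over a list-like signature with $d$ sorts, a run of cost $m$ has width at most $(1+\Delta N)^d$, where $N=n+\Delta m+1$.*

*Proof.* The *level* of a sort is the largest number of strongly connected components visited by a path from it in the lazy graph. Let $W_j$ be the largest width of a subterm in the run whose sort has level at most $j$. Put $W_0=0$.

Consider such a subterm. Each constructor has at most one lazy field whose sort lies in its own component. The positions whose sorts lie in the component of the root therefore form a single path. The subterms on this path are distinct, so there are at most $N$ of them. Each has at most $\Delta$ other lazy fields, all of lower level. It follows that

$$
W_j\le N(1+\Delta W_{j-1}),
\qquad\text{so}\qquad
1+\Delta W_j\le(1+\Delta N)(1+\Delta W_{j-1}).
$$

No level exceeds $d$, and the bound follows. ∎

Applying Theorem 4.5 and Lemma 4.6 to a cheapest run gives the positive half of the dichotomy.

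**Theorem 4.7 (Invariance).** *Optimal memoized cost is invariant for every program over a list-like signature.*

## 5 Lazy Trees Capture NP

We first work with a sort of trees having constants $\mathsf{true}$ and $\mathsf{false}$ and a constructor $\mathsf{node}$ with two lazy fields. All other constructors in Figure 3 belong to strict sorts. Arbitrary tree-like signatures are treated in Lemma 5.4.

$$
\begin{aligned}
\mathsf{sat}(L,T)&\to\mathsf{first}(\mathsf{search}(L,T,\mathsf{init}(L)))\\[3pt]
\mathsf{init}(\mathsf{nil})&\to\mathsf{node}(\mathsf{node}(\mathsf{false},\mathsf{true}),\mathsf{node}(\mathsf{false},\mathsf{true}))\\
\mathsf{init}(\mathsf{cons}(x,L))&\to\mathsf{node}(\mathsf{init}(L),\mathsf{init}(L))\\[3pt]
\mathsf{search}(\mathsf{nil},T,u)&\to\mathsf{exec}(T,u)\\
\mathsf{search}(\mathsf{cons}(\mathsf{pair}(a,b),L),T,u)&\to\mathsf{do}(a,\mathsf{search}(L,T,\mathsf{do}(b,\mathsf{search}(L,T,u))))\\[3pt]
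\mathsf{exec}(\mathsf{nil},u)&\to u\\
\mathsf{exec}(\mathsf{cons}(a,T),u)&\to\mathsf{do}(a,\mathsf{exec}(T,u))\\
\mathsf{do}(a,u)&\to\mathsf{copy}(\mathsf{step}(a,u))\\[3pt]
\mathsf{step}(\mathsf{any}(a),\mathsf{node}(l,r))&\to\mathsf{node}(\mathsf{step}(a,l),\mathsf{step}(a,r))\\
\mathsf{step}(\mathsf{if}_0(a),\mathsf{node}(l,r))&\to\mathsf{node}(\mathsf{step}(a,l),r)\\
\mathsf{step}(\mathsf{if}_1(a),\mathsf{node}(l,r))&\to\mathsf{node}(l,\mathsf{step}(a,r))\\
\mathsf{step}(\mathsf{put}_0,\mathsf{node}(l,r))&\to\mathsf{node}(l,l)\\
\mathsf{step}(\mathsf{put}_1,\mathsf{node}(l,r))&\to\mathsf{node}(r,r)\\[3pt]
\mathsf{copy}(\mathsf{node}(l,r))&\to\mathsf{node}(\mathsf{copy}(l),\mathsf{copy}(r))\\
\mathsf{copy}(\mathsf{true})&\to\mathsf{true}\qquad\ \mathsf{copy}(\mathsf{false})\to\mathsf{false}\\[3pt]
\mathsf{first}(\mathsf{node}(l,r))&\to\mathsf{first}(l)\\
\mathsf{first}(\mathsf{true})&\to\mathsf{yes}\qquad\ \ \mathsf{first}(\mathsf{false})\to\mathsf{no}
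\end{aligned}
$$

*Figure 3: A deterministic program for satisfiability.*

Expanding the nested patterns adds one auxiliary call to each use of the rules concerned. This at most doubles the lengths of our tables, and we ignore it below.

**The Encoding.** Let $\varphi$ be a CNF formula with $k\ge1$ variables and $h$ clauses, none containing complementary literals. A *state* is a vector

$$
(z_1,\dots,z_k,o,d)\in\{0,1\}^{k+2}.
$$

The bits $z_i$ hold an assignment, $o$ records that no clause has yet failed, and $d$ records that a solution has been discovered. A complete tree of height $k+2$ denotes a predicate on states, with $0$ selecting the left child.

An *instruction* consists of $j\le k+1$ guards from $\{\mathsf{any},\mathsf{if}_0,\mathsf{if}_1\}$, followed by $\mathsf{put}_b$. It denotes a map on states. If the first $j$ bits agree with the guards, it sets bit $j+1$ to $b$, and otherwise it does nothing.

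Let $T$ be the following list of instructions:

1. $o:=1$;
2. for each clause, "if $z$ falsifies this clause then $o:=0$";
3. "if $o=1$ then $d:=1$".

For $0\le i\le k$, let $L_i$ list the pairs $(z_j:=0,\ z_j:=1)$ for $j=i+1,\dots,k$. Both $T$ and $L_0$ are computable from $\varphi$ in polynomial time.

**Lemma 5.1.** *Under call-by-value, $\mathsf{sat}(L_0,T)$ terminates. Its result is $\mathsf{yes}$ if $\varphi$ is satisfiable, and $\mathsf{no}$ otherwise.*

*Proof.* Let $S_k$ be the map on states that executes $T$ in order. For $i<k$, let $S_i$ execute

$$
z_{i+1}:=0;\quad S_{i+1};\quad z_{i+1}:=1;\quad S_{i+1}.
$$

Let $u$ be a complete tree of height $k+2$. Induction on $a$ shows that $\mathsf{step}(a,u)$ terminates with the tree of $u\circ a$. The same holds for $\mathsf{do}(a,u)$, because $\mathsf{copy}$ is the identity on values. By induction on the lists, $\mathsf{exec}(T,u)$ yields $u\circ S_k$, and $\mathsf{search}(L_i,T,u)$ yields $u\circ S_i$.

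The tree $\mathsf{init}(L_0)$ denotes the predicate $d=1$, and $\mathsf{first}$ evaluates a predicate at the all-zero state. The map $S_0$ executes $T$ once for every assignment. Each execution sets $d$ to $1$ if the assignment satisfies $\varphi$, and otherwise leaves $d$ unchanged. ∎

**Assertions as Partial Values.** For $X\subseteq\{0,1\}^j$, define a partial tree $[X]$ as follows. It is $\bot$ if $X$ is empty. If $X$ is nonempty and $j=0$, it is $\mathsf{true}$. Otherwise it is $\mathsf{node}([X_0],[X_1])$, where $X_b=\{s\mid bs\in X\}$.

Suppose now that $\alpha\in\{0,1\}^k$ satisfies $\varphi$. The *assertions* are the following sets of states:

$$
\begin{aligned}
D&=\{d=1\},\\
A_i&=D\cup\{z_1\dots z_i=\alpha_1\dots\alpha_i\}\qquad(0\le i\le k),\\
A_*&=D\cup\{z=\alpha,\ o=1\}.
\end{aligned}
$$

In particular, $A_0$ contains every state. If $X$ is an assertion, then $[X]$ has at most two subterms other than $\bot$ at each depth. Indeed, apart from the final bit $d$, it only matters whether the path still agrees with the prescribed prefix. Thus $[X]$ has $O(k)$ distinct subterms, although its width is exponential.

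**Lemma 5.2.** *Let $X$ and $Y$ be assertions, and let the instruction $a$ map $X$ into $Y$. Then $(\mathsf{do}(a,[Y]),[X])$ belongs to an exact table of length $O(k^2)$.*

*Proof.* Let $a_j$ be $a$ with its first $j$ guards removed. Working from the last such $j$ to $j=0$, add an entry for $\mathsf{step}(a_j,U)$ for each subterm $U\neq\bot$ at depth $j$ of $[Y]$. Since $j\le k+1$, the term $U$ is a node, so a rule applies. In its right-hand side, skip each recursive call whose tree argument is $\bot$. Read the others from the entries already added.

This gives $O(k)$ entries. Let $Z$ be the result for $j=0$. Each subterm of $Z$ is $\bot$, a subterm of $[Y]$, or the result of one of these entries. So $Z$ has $O(k)$ distinct subterms.

By induction on $a$, the path $s$ in $Z$ leads to $\mathsf{true}$ whenever the path $a(s)$ in $[Y]$ does. This holds for every $s\in X$. Every position of $[X]$ lies on such a path, and therefore $[X]\sqsubseteq Z$.

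Next, add the entry $(\mathsf{copy}(U),V)$ for every subterm $U$ of $Z$ and every subterm $V\ne\bot$ of $[X]$ with $V\sqsubseteq U$. Order these $O(k^2)$ entries by the height of $V$. If $V=\mathsf{true}$, the rule for $\mathsf{copy}(\mathsf{true})$ justifies the entry. Otherwise use the rule for nodes, skipping a recursive call exactly when the corresponding child of $V$ is $\bot$.

The entries $(\mathsf{step}(a,[Y]),Z)$ and $(\mathsf{copy}(Z),[X])$ now justify the required entry. ∎

**Proposition 5.3.** *If $\varphi$ is satisfiable, then $\mathsf{sat}(L_0,T)$ has a run of cost $O(k^3(k+h))$ with result $\mathsf{yes}$, using only exact reads.*

*Proof.* We build an exact table in four stages. Write $\{X\}\,a\,\{Y\}$ when $a$ maps $X$ into $Y$. Whenever we use such a triple, we first append the table of Lemma 5.2.

*Stage 1: preserved assertions.* Every instruction in $T$ preserves $D,A_0,\dots,A_k$. For each of these assertions $X$ and each suffix $T'$ of $T$, shortest first, add

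$$
(\mathsf{exec}(T',[X]),[X]).
$$

An assignment to $z_{i+1}$ preserves $D,A_0,\dots,A_i$. Hence, for $i=k,\dots,0$ and each $X\in\{D,A_0,\dots,A_i\}$, we can add

$$
(\mathsf{search}(L_i,T,[X]),[X]).\tag{1}
$$

For $i<k$, both recursive calls read the entry for $i+1$ with the same $X$.

*Stage 2: testing the solution.* We have $\{A_k\}\ o:=1\ \{A_*\}$. Each clause instruction preserves $A_*$, because $\alpha$ satisfies the clause and $d$ is unchanged. The last instruction of $T$ maps $A_*$ into $D$. Processing $T$ from its end, we obtain the entry $(\mathsf{exec}(T,[D]),[A_k])$.

*Stage 3: reaching the solution.* For $i=k,\dots,0$, add

$$
(\mathsf{search}(L_i,T,[D]),[A_i]).\tag{2}
$$

For $i=k$, Stage 2 justifies this entry. For $i<k$, we use the first of the following chains if $\alpha_{i+1}=0$, and the second if $\alpha_{i+1}=1$:

$$
\begin{array}{lllllllll}
\{A_i\}&z_{i+1}:=0&\{A_{i+1}\}&S_{i+1}&\{D\}&z_{i+1}:=1&\{D\}&S_{i+1}&\{D\},\\[2pt]
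\{A_i\}&z_{i+1}:=0&\{A_i\}&S_{i+1}&\{A_i\}&z_{i+1}:=1&\{A_{i+1}\}&S_{i+1}&\{D\}.
\end{array}
$$

Read from right to left, the chosen chain lists the arguments and results of the four calls in the rule for $\mathsf{search}$. One call to $\mathsf{search}$ reads an entry (1), and the other reads the entry (2) for $i+1$. The two calls to $\mathsf{do}$ read entries supplied by Lemma 5.2.

*Stage 4: the answer.* Skipping the two occurrences of $\mathsf{false}$ in the first rule for $\mathsf{init}$ gives $(\mathsf{init}(L_0),[D])$ in $k+1$ entries. Entry (2) for $i=0$ turns $[D]$ into $[A_0]$. This is the complete tree all of whose leaves are $\mathsf{true}$, so $k+3$ further entries give $(\mathsf{first}([A_0]),\mathsf{yes})$. We can now add $(\mathsf{sat}(L_0,T),\mathsf{yes})$.

There are $O(k(k+h))$ entries for $\mathsf{exec}$ and $\mathsf{search}$. Each uses Lemma 5.2 at most twice. The table therefore has length $O(k^3(k+h))$, and Lemma 4.2(3) gives the run. ∎

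**Lemma 5.4.** *Over every tree-like signature there is a program satisfying Lemma 5.1 and Proposition 5.3.*

*Proof.* By Definition 3.2, some sort $\tau$ has a constructor context $K[\cdot,\cdot]$ of sort $\tau$ with two holes of sort $\tau$, both reached through lazy fields only. We fill all its other fields with fixed values. Let $t$ be a smallest value of sort $\tau$. By minimality, $t$ is not of the form $K[x,y]$. Represent trees by

$$
\mathsf{true}=t,\qquad \mathsf{false}=K[t,t],\qquad \mathsf{node}(l,r)=K[K[l,r],t].
$$

The last term is a partial value whenever $l$ and $r$ are.

To distinguish the three cases, test whether the argument matches $K$. If it does, test whether the content of the first hole matches $K$. These tests take a bounded number of case distinctions and never inspect $l$ or $r$. Implement them by auxiliary operations. Call-by-value results are preserved, and each entry in our exact table is replaced by a bounded number of entries. ∎

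**The Dichotomy.** A language $\mathcal L\subseteq\{0,1\}^*$ is *accepted at polynomial cost over* $\Sigma$ if some program over $\Sigma$ has an operation $\mathsf{accept}$ with two properties:

- under call-by-value, $\mathsf{accept}(x)$ terminates for every $x$, with result $\mathsf{yes}$ if $x\in\mathcal L$ and $\mathsf{no}$ otherwise;
- $\mathrm{opt}(\mathsf{accept}(x))$ is bounded by a polynomial in $|x|$ for $x\in\mathcal L$.

**Theorem 5.5.** *Let $\Sigma$ be a signature.*

1. *If $\Sigma$ is list-like, then optimal memoized cost is invariant for all programs over $\Sigma$. The languages accepted at polynomial cost are exactly those of* P.
2. *If $\Sigma$ is tree-like, then the languages accepted at polynomial cost are exactly those of* NP. *Optimal memoized cost is invariant for all programs over $\Sigma$ if and only if* P = NP.

*Proof.* We begin with an observation. If a program accepts $\mathcal L$ at polynomial cost and $\mathrm{opt}$ is invariant for it, then $\mathcal L\in\mathrm P$. Indeed, run the algorithm given by invariance for the polynomial time guaranteed on members of $\mathcal L$, and accept if it returns $\mathsf{yes}$. Every call $\mathsf{accept}(x)$ has a call-by-value run, so any answer returned is correct.

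For (1), invariance is Theorem 4.7, and the observation gives one inclusion. The other follows by simulating a Turing machine under call-by-value on strict data.

For (2), a run of cost $m$ has $O(\Delta m)$ judgments. By Lemma 4.2(1), all their partial values fit in a DAG with $n+\Delta m+1$ nodes. Such a description can be checked in polynomial time; in particular, $\sqsubseteq$ is decided by dynamic programming on pairs of nodes. By Corollary 4.4, a run with result $\mathsf{yes}$ certifies membership. Every language accepted at polynomial cost is therefore in NP.

Conversely, let $\mathcal L\in\mathrm{NP}$. A call-by-value program on strict data can compute, at polynomial cost, the lists $L_0$ and $T$ for the formula supplied by the Cook–Levin reduction. Compose it with the program of Lemma 5.4. Lemma 5.1 gives termination and correctness, and Proposition 5.3 gives the cost bound on members of $\mathcal L$.

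If $\mathrm{opt}$ is invariant for all programs, our observation now gives P = NP. If P = NP, a run of cost at most $m$ can be found in time polynomial in $n+m$ whenever one exists. Trying $m=1,2,4,\dots$ establishes invariance. ∎

## 6 Conclusion

For first-order programs defined by cases, the invariance of memoized cost does not depend on call-by-value. It holds for the best of all strategies, provided that lazy data cannot branch recursively. With such branching, the choice of what to leave unevaluated has exactly the power of nondeterminism. The negative half is conditional, and necessarily so, since it is equivalent to P ≠ NP.

The two proofs locate the boundary in the same place. The evaluator conducts one dialogue for each lazy position of a cached result. Lists have few positions, whereas a shared tree can have exponentially many. Section 5 uses those positions as the states of an exhaustive search.

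We leave three questions open. First, our cache records a skipped expression as $\bot$. We have not classified the optimal cost when keys retain unevaluated expressions, as in term graph rewriting [15]. Second, Theorem 5.5(2) bounds the cost only on accepted inputs. Requiring polynomial cost on all inputs gives a class between P and NP ∩ coNP, which we have not identified. Third, our evaluator relies on case analysis to name a needed argument, so it does not cover non-sequential orthogonal systems.
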